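\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\BL{\mathbf{BLoc}}
\newcommand\CC{\mathcal{C}}
\newcommand\EE{\mathcal{E}}
\newcommand\TT{\mathcal{T}}
\newcommand\id{\mathrm{id}}
\newcommand\sem[1]{\llbracket#1\rrbracket}
\newcommand\pair[2]{\langle#1,#2\rangle}
\newcommand\epi{\twoheadrightarrow}
\newcommand\mono{\rightarrowtail}
\newcommand\GG{\widetilde{G}}

\title{Probabilistic Bisimulations in a Regular Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two states of a labelled Markov process are bisimilar exactly when they satisfy
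the same modal formulas, provided that the state space is analytic and the
labels are countable. Neither hypothesis can be dropped when relations are
sets of pairs. In this paper, we remove both by taking relations in the regular
category of Borel locales, where every Markov process on every measurable space
is a coalgebra. We prove that:
1) the Giry functor on this category covers pullbacks and preserves regular
epis, which solves a problem posed by Dubut,
2) for all state spaces and all sets of labels, logical equivalence is the
largest regular Aczel-Mendler bisimulation, and the logical preorder is the
largest simulation,
3) these bisimulations are the images of spans of homomorphisms, so that
semi-pullbacks always exist.
The first result extends to a Grothendieck topos, which adds non-determinism
and continuous labels. Finally, we show that no functor representing all Markov
kernels preserves weak pullbacks, and that the probability monad of quasi-Borel
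spaces does not cover pullbacks.
\end{abstract}

\section*{Introduction}

To prove that two states behave alike, one exhibits a relation that contains
them and is preserved by one step of the systems. For probabilistic
systems~\cite{LS91}, being preserved means that the distributions of successors
of two related states can be \emph{coupled} inside the relation. The central
theorem of the subject says that this method is complete: states that satisfy
the same formulas of a simple modal logic are bisimilar. Desharnais, Edalat
and Panangaden~\cite{DEP02} proved it for labelled Markov processes with an
analytic state space and countably many labels.

Outside this setting the theory breaks down. S\'anchez Terraf~\cite{ST11}
showed that on general measurable spaces logically equivalent states need not
be bisimilar, and that bisimilarity defined by spans is not even transitive.
With uncountably many labels the logical characterisation fails
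too~\cite{CFKP19}. The accepted remedy~\cite{DDLP06} replaces relations by
sub-$\sigma$-algebras, or equivalently by cospans. This recovers the logic, but
it gives up couplings.

Dubut~\cite{Dub25} suggested another route. He developed Aczel-Mendler
bisimulations in an arbitrary regular category, and showed that they compose and
agree with behavioural equivalence when the functor \emph{covers pullbacks}. He
left open the problem of finding a regular category of probabilistic spaces with
a distribution functor having this property, and proposed quasi-Borel spaces and
$\sigma$-frames as places to look.

We solve this problem with the Boolean $\sigma$-frames, that is, the Boolean
$\sigma$-algebras, whose formal duals are called \emph{Borel locales}. Every
Markov process on a measurable space is a coalgebra in this category, and its
logic is unchanged. The relations are what changes: a relation between two
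measurable spaces can carry a probability measure on a part that has no points.
Allowing these relations is enough to make couplings complete, for bisimulation
and for simulation, with no hypothesis on the spaces, the kernels or the labels.

\subsection*{Outline}

Section~\ref{sec:background} recalls regular Aczel-Mendler bisimulations and
Borel locales. Section~\ref{sec:giry} studies the Giry functor, and
Section~\ref{sec:couplings} proves the coupling theorem on which the rest
depends. Section~\ref{sec:processes} applies it to Markov processes.
Section~\ref{sec:topos} extends the functor to a topos.
Section~\ref{sec:examples} recovers the classical theorems and gives
counterexamples to some natural strengthenings.

\subsection*{Contributions}

We prove the following.
\begin{enumerate}
\item Strassen's coupling theorem holds for kernels between arbitrary Borel
locales (Theorem~\ref{thm:strassen}). The Giry functor covers pullbacks
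(Theorem~\ref{thm:covers-pullbacks}) and preserves regular epis
(Theorem~\ref{thm:preserves-covers}).
\item For arbitrary processes and labels, the usual modal logics characterise
the largest regular Aczel-Mendler bisimulation and simulation
(Theorem~\ref{thm:logic}).
\item Semi-pullbacks of processes always exist (Corollary~\ref{cor:semi}). On
states, the definitions of bisimilarity by formulas, relations, cospans and
spans coincide (Theorem~\ref{thm:states}).
\item The Giry functor extends to a Grothendieck topos, where it still covers
pullbacks and preserves epis (Theorem~\ref{thm:topos}).
\item Covering pullbacks cannot be improved to preserving weak pullbacks in any
category that represents all Markov kernels (Theorem~\ref{thm:nogo}), and it
fails for quasi-Borel spaces (Proposition~\ref{prop:qbs}).
\end{enumerate}

\subsection*{Related work}

Semi-pullbacks of Markov processes were constructed over analytic spaces by
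Edalat~\cite{Eda99} and Doberkat~\cite{Dob05}, and for Radon kernels on
separable metric spaces by Pachl and S\'anchez Terraf~\cite{PST21}. On standard
Borel spaces the Giry functor preserves weak pullbacks; see~\cite{BP25}. The
logical characterisation of simulation on analytic spaces is due
to~\cite{DGJP03,CFKP19}. The coalgebraic notions of bisimulation are compared
in~\cite{Sta11}.

Neither the category nor the functor is new. The regularity of Borel locales is
due to Chen~\cite{Che20}, building on LaGrange~\cite{LaG74}. Loregian and
Lorenzin~\cite{LL26} construct the Giry monad on an equivalent category, in the
language of operator algebras. Our contribution concerns its relational
properties. Algebraic descriptions of Markov processes appear
in~\cite{FKLMP17}, and processes taken modulo null sets in~\cite{CDPP14}. That
point-free spaces avoid measure-theoretic pathologies is the theme of
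Simpson~\cite{Sim12} and of Jamneshan and Tao~\cite{JT23}, who treat in
particular relative products of single probability measures. The detour through
finitely additive measures in Proposition~\ref{prop:support} is in the spirit
of~\cite{PST21}, where the countable-cocountable $\sigma$-algebra also serves as
a source of counterexamples.

\subsection*{Notations}

We work in ZFC. Composition is written $g\cdot f$, and the components of a
relation $r:R\mono X\times Y$ are written $r_1$ and $r_2$. A \emph{cover} is a
regular epi. A \emph{chain} is a diagram $X_0\leftarrow X_1\leftarrow\cdots$
indexed by the natural numbers.

\section{Relations and Borel Locales}\label{sec:background}

In this section, we state the results that we take from the literature, and
explain how to approximate a Borel locale by ordinary spaces.

\subsection{Regular AM-Bisimulations}

Let $F$ be an endofunctor of a regular category. It \emph{covers pullbacks} if
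the canonical morphism $F(X\times_ZY)\to FX\times_{FZ}FY$ is a cover for every
cospan $X\to Z\leftarrow Y$.

\begin{defi}\label{def:bisim}
A relation $r:R\mono X\times Y$ is a \emph{regular AM-bisimulation} from
$\alpha:X\to FX$ to $\beta:Y\to FY$ if there are a cover $e:W\epi R$ and a
morphism $\rho:W\to FR$ with
\[
 Fr_1\cdot\rho=\alpha\cdot r_1\cdot e
 \qquad\text{and}\qquad
 Fr_2\cdot\rho=\beta\cdot r_2\cdot e .
\]
It is an \emph{AM-bisimulation} if one can take $e=\id$.
\end{defi}

In~\cite{Dub25}, $\pair{\rho}{e}$ is required to be a mono. This makes no
difference, since $W$ can be replaced by its image. A \emph{behavioural
equivalence} is the pullback, in the base category, of a cospan of coalgebra
homomorphisms.

\begin{thm}[{\cite[Section~2.3]{Dub25}}]\label{thm:dubut}
A relation $R$ is a regular AM-bisimulation if and only if $\alpha\times\beta$
maps it into the image of $FR\to FX\times FY$. If the category has pushouts,
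every regular AM-bisimulation is contained in a behavioural equivalence. If $F$
covers pullbacks, then regular AM-bisimulations are closed under composition and
include all behavioural equivalences.
\end{thm}

\subsection{Borel Locales}

\begin{defi}
The category $\BL$ of \emph{Borel locales} is the opposite of the category of
Boolean algebras with countable joins, and homomorphisms preserving them. We
write $\Sigma X$ for the algebra of $X$, and $f^*:\Sigma Y\to\Sigma X$ for the
homomorphism of $f:X\to Y$.
\end{defi}

This category is complete and cocomplete. Every measurable space $S$ defines a
Borel locale, also written $S$, and every measurable map defines a morphism. A
\emph{point} of $X$ is a morphism $1\to X$. In particular, every element of a
measurable space gives a point. Limits are always taken in $\BL$, where they
generally differ from limits of measurable spaces.

\begin{thm}[Loomis--Sikorski; see~{\cite[Section~4]{Che23}}]\label{thm:ls}
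For countable $A$, the Borel algebra of $2^A$ is the free Boolean
$\sigma$-algebra on $A$. Standard Borel spaces form a full subcategory of $\BL$
closed under countable limits. The morphisms from a measurable space to a
standard Borel space are the measurable maps.
\end{thm}

\begin{thm}[{\cite{LaG74}, \cite[Section~1.1]{Che20}}]\label{thm:chen}
The category $\BL$ is regular. A morphism $f$ is a mono if and only if $f^*$ is
surjective, and a cover if and only if $f^*$ is injective. If all the morphisms
of a directed inverse system are covers, so are the projections from its limit.
\end{thm}

Hence any family of covers of an object has a common refinement, namely its wide
pullback, and any product of covers is a cover. Subobjects of $X$ correspond to
$\sigma$-ideals of $\Sigma X$. For $A\subseteq\Sigma X$, we write $\bigcap A$
for the subobject given by the $\sigma$-ideal generated by
$\{\neg a\mid a\in A\}$. A morphism $f$ factors through $\bigcap A$ if and only
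if $f^*a=1$ for all $a\in A$. We identify an element $a$ with $\bigcap\{a\}$.

Morphisms $T\to[0,1]$ can be handled like measurable functions. Countably many
such $u_n$ define a morphism to the standard Borel space $[0,1]^{\mathbb N}$. A
Borel property of sequences thus has a preimage in $\Sigma T$, which we write in
brackets, as in $[u_0>q]$. The property \emph{holds} if this preimage is $1$. This
gives a meaning to $u\le v$ and to $u=\sum_nu_n$. An implication from countably
many Borel properties to another one, if valid for real numbers, is valid for
morphisms. Moreover, a property that holds after precomposition with a cover
already holds.

\subsection{Approximation by Standard Spaces}

A poset is \emph{$\sigma$-directed} if every countable subset has an upper bound,
and a \emph{$\sigma$-directed limit} is the limit of an inverse system over such
a poset. For such a limit $X=\lim X_i$, the set $\Sigma X$ is the colimit of the
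sets $\Sigma X_i$, because all operations have countable arity. Directed colimits
of injections are injections, so:

\begin{lem}\label{lem:limit-covers}
A $\sigma$-directed limit of covers $e_i:X_i\epi Y_i$ is a cover.
\end{lem}

\begin{lem}\label{lem:approx}
Every object, every morphism and every chain of $\BL$ is a $\sigma$-directed
limit of diagrams of the same shape consisting of standard Borel spaces.
\end{lem}

\begin{proof}
A countable $A\subseteq\Sigma X$ defines a morphism $X\to2^A$. An
\emph{approximation} of $X$ is such an $A$, together with a Borel set
$B\subseteq2^A$ through which this morphism factors. Put $(A,B)\le(A',B')$ if
$A\subseteq A'$ and the projection maps $B'$ into $B$. Countably many
approximations are bounded by the union of the $A$'s with the intersection of
the preimages of the $B$'s. The map from the colimit of the $\Sigma B$ to
$\Sigma X$ is clearly surjective. If a Borel set $D\subseteq B$ is sent to $0$,
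then $(A,B\setminus D)$ is a larger approximation in which $D$ vanishes. So the
map is injective, and $X$ is the limit of its approximations.

Given $f:X\to Y$, call approximations $(A,B)$ of $X$ and $(A',B')$ of $Y$
\emph{compatible} if $f^*A'\subseteq A$ and the induced map $2^A\to2^{A'}$ sends
$B$ into $B'$. Any two become compatible after enlarging the first. So compatible
pairs are cofinal among all pairs, and $f$ is the limit of the maps $B\to B'$.
For a chain, enlarge the approximations of $X_1,X_2,\dots$ successively.
\end{proof}

\section{The Giry Functor, on Borel Locales}\label{sec:giry}

We now define the functor of our coalgebras. As usual for labelled Markov
processes, we use subprobabilities.

\subsection{Kernels}

\begin{defi}
A \emph{kernel} $k$ from $T$ to $X$ assigns to each $a\in\Sigma X$ a morphism
$k(a):T\to[0,1]$, so that $k(\bigvee_na_n)=\sum_nk(a_n)$ for every countable,
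possibly empty, disjoint family. We write $k\le k'$ if $k(a)\le k'(a)$ for all
$a$. We let $GX$ be the subobject of $[0,1]^{\Sigma X}$ defined by these
additivity equations.
\end{defi}

Thus the morphisms $T\to GX$ are the kernels from $T$ to $X$. If $T$ and $X$ are
measurable spaces, these are exactly the usual subprobability Markov kernels, by
Theorem~\ref{thm:ls}. We make $G$ a functor by $(Gf\cdot k)(b)=k(f^*b)$. A point
of $GX$ is called a \emph{measure} on $X$.

\begin{lem}\label{lem:kernels}
\leavevmode
\begin{enumerate}
\item A kernel $k:T\to GX$ factors through $G(\bigcap A)$ if and only if
$k(\neg a)=0$ for all $a\in A$, and the factorisation is then unique.
\item If $X$ is standard Borel, then $GX$ is the usual standard Borel space of
subprobability measures on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements on which $k$ vanishes form a $\sigma$-ideal. If it contains all
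the $\neg a$, then $k$ descends uniquely to the quotient algebra. It remains
additive, since countable disjoint families lift to disjoint families. The
converse is clear.

(2) By (1), it suffices to treat $X=2^{\mathbb N}$. The usual space $D$ of
measures is then the Borel set of finitely additive $[0,1]$-valued functions on
the countable algebra of clopen sets. So a kernel $k$ determines a unique
$u:T\to D$ with $\mathrm{ev}_a\cdot u=k(a)$ for all clopen $a$. Both sides are
kernels as functions of $a$. The Borel sets on which they agree therefore form a
Dynkin system, which must contain all Borel sets.
\end{proof}

\begin{prop}\label{prop:limits}
The functor $G$ preserves $\sigma$-directed limits and limits of chains.
\end{prop}

\begin{proof}
Let $X=\lim X_i$ be $\sigma$-directed. A compatible family of kernels to the $X_i$
defines a unique function on $\Sigma X$. It is a kernel, since each countable
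disjoint family in $\Sigma X$ comes from a disjoint family in some $\Sigma X_i$.

For a chain $(S_n)$ of standard Borel spaces, the Borel map
$G(\lim S_n)\to\lim GS_n$ is bijective by Kolmogorov's extension theorem, and is
therefore an isomorphism. Write a general chain as $X_n=\lim_iX_{n,i}$ using
Lemma~\ref{lem:approx}. Since limits commute with each other,
\[
 G(\lim_nX_n)\cong\lim_iG(\lim_nX_{n,i})\cong\lim_i\lim_nGX_{n,i}
 \cong\lim_nGX_n.\qedhere
\]
\end{proof}

\subsection{Preservation of Covers}

The next result does not follow from approximation alone, because the maps that
approximate a cover need not be surjective. We use three facts from descriptive
set theory.
\begin{itemize}
\item A Borel map between standard Borel spaces has a universally measurable
section on its image~\cite[18.1, 21.10]{Kec95}.
\item If $A\subseteq P\times Y$ is analytic, so is the set of $(\nu,p,q)$, with
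$\nu$ a probability measure on $Y$, such that $\nu(A_p)>q$~\cite[29.26]{Kec95}.
\item (First reflection theorem~\cite[35.10]{Kec95}.) Let $\Phi$ be a family of
subsets of $Y$ such that $\{p\mid C_p\in\Phi\}$ is coanalytic for every $P$ and
every coanalytic $C\subseteq P\times Y$. Then every coanalytic member of $\Phi$
contains a Borel member of $\Phi$.
\end{itemize}
Here $P$ and $Y$ are standard Borel spaces.

\begin{thm}\label{thm:preserves-covers}
The functor $G$ preserves covers.
\end{thm}

\begin{proof}
Let $e:X\epi Y$ be a cover, and let $d\in\Sigma GY$ satisfy $(Ge)^*d=0$. We must
show that $d=0$. Write $e$ as a $\sigma$-directed limit of Borel maps
$e_i:X_i\to Y_i$ between standard spaces. Then $Ge=\lim Ge_i$. So for some $i$,
the element $d$ is the preimage of a Borel set $D\subseteq GY_i$ with
$(Ge_i)^{-1}(D)=\emptyset$.

Let $A=e_i(X_i)$, an analytic set. A measure carried by $A$ lies in the image of
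$Ge_i$, since it can be pushed along a universally measurable section. Hence
$Y_i\setminus A$ belongs to
\[
 \Phi=\{C\subseteq Y_i\text{ coanalytic}\mid\nu(C)>0\text{ for all }\nu\in D\}.
\]
In particular, the measures in $D$ are non-zero; let $\bar\nu$ be the
normalisation of $\nu$. For a coanalytic $C\subseteq P\times Y_i$, we have
\[
 C_p\notin\Phi\iff
 \exists\nu\in D.\ \forall n\ge1.\ \bar\nu(Y_i\setminus C_p)>1-1/n,
\]
which is an analytic condition on $p$. By reflection, there is a Borel set
$B\subseteq Y_i\setminus A$ with $\nu(B)>0$ for all $\nu\in D$.

Since $e_i^{-1}(B)=\emptyset$, the preimage of $B$ in $\Sigma X$ is $0$. Since
$e^*$ is injective, its preimage in $\Sigma Y$ is $0$ too. So $GY\to GY_i$ factors
through $\{\nu\mid\nu(B)=0\}$, which is disjoint from $D$. Thus $d=0$.
\end{proof}

\section{Couplings without Points}\label{sec:couplings}

A \emph{coupling} of $\mu:T\to GX$ and $\nu:T\to GY$ in a relation
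$R\mono X\times Y$ is a kernel $\rho:T\to GR$ with $Gr_1\cdot\rho=\mu$ and
$Gr_2\cdot\rho=\nu$. In this section, we show that for the relations of interest
the obvious necessary condition for a coupling is sufficient, up to a cover
of $T$.

\subsection{Strassen's Theorem}

\begin{defi}
A \emph{lattice of tests} between $X$ and $Y$ is a sublattice
$\TT\subseteq\Sigma X\times\Sigma Y$ containing $(0,0)$ and $(1,1)$. It defines
the relation
\[
 R_\TT=\bigcap\{\neg\pi_1^*a\vee\pi_2^*b\mid(a,b)\in\TT\}\mono X\times Y .
\]
\end{defi}

So $R_\TT$ is the largest relation with $r_1^*a\le r_2^*b$ for all
$(a,b)\in\TT$. There is no bound on the size of $\TT$.

\begin{thm}\label{thm:strassen}
Let $\TT$ be a lattice of tests and $R=R_\TT$. For kernels $\mu:T\to GX$ and
$\nu:T\to GY$, the following are equivalent:
\begin{enumerate}
\item $\mu(a)\le\nu(b)$ for all $(a,b)\in\TT$.
\item There are a cover $e:W\epi T$ and a kernel $\rho:W\to GR$ with
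$Gr_1\cdot\rho=\mu\cdot e$ and $Gr_2\cdot\rho\le\nu\cdot e$.
\end{enumerate}
If moreover $\mu(1)=\nu(1)$, any such $\rho$ is a coupling of $\mu\cdot e$ and
$\nu\cdot e$.
\end{thm}

\begin{proof}
If (2) holds and $(a,b)\in\TT$, then
\[
 \mu(a)\cdot e=\rho(r_1^*a)\le\rho(r_2^*b)\le\nu(b)\cdot e,
\]
which gives (1) since $e$ is a cover. The last claim follows by applying the
inequality of (2) to $b$ and to $\neg b$. We prove that (1) implies (2) in three
steps.

\smallskip\noindent\textbf{The classical case.}
Assume that $X$ and $Y$ are standard Borel, that $\TT$ is countable, and that
$T=1$. We construct $\rho$ with $e=\id$. Choose Polish topologies in which all
the sets occurring in $\TT$ are clopen~\cite[13.A]{Kec95}. Then $R$ is closed.
Let $m=\nu(Y)$, so that $\mu(X)\le m$. Add to $X$ an isolated point $\infty$ of
mass $m-\mu(X)$, and let $R'=R\cup(\{\infty\}\times Y)$. By Strassen's
theorem~\cite[Theorem~11]{Str65} and inner regularity, the two measures have a
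coupling in the closed set $R'$, provided that $\mu(U)+\nu(V)\le m$ for all
compact $U,V$ with $(U\times V)\cap R'=\emptyset$.

This is clear if $V$ is empty. Otherwise $\infty\notin U$, and for all $u\in U$ and
$v\in V$ there is a test $(a,b)$ with $u\in a$ and $v\notin b$. Fix $u$. By
compactness of $V$, a finite meet of these tests has $u\in a$ and
$V\cap b=\emptyset$. By compactness of $U$, a finite join of the resulting tests
has $U\subseteq a$ and $V\cap b=\emptyset$. Hence
\[
 \mu(U)\le\mu(a)\le\nu(b)\le m-\nu(V).
\]
The restriction of the coupling to $R$ is the required $\rho$.

\smallskip\noindent\textbf{The universal problem.}
For general $X$, $Y$ and $\TT$, let $K\mono GX\times GY$ be the subobject of pairs
$(\mu,\nu)$ satisfying (1). Let $C\mono GR\times GY$ be the subobject of pairs
$(\rho,\nu)$ with $\rho(r_2^*b)\le\nu(b)$ for all $b\in\Sigma Y$. Then
$Gr_1\times\id$ restricts to a morphism $c:C\to K$. It suffices to prove that $c$
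is a cover, since we can then pull it back along $\pair{\mu}{\nu}:T\to K$.

If $X$ and $Y$ are standard and $\TT$ is countable, then $K$ is a standard Borel
space, and each of its points lifts to $C$ by the first step. So $c^*$ sends no
non-empty set to $0$, and $c$ is a cover.

\smallskip\noindent\textbf{Passage to the limit.}
Consider the triples $i=(X_i,Y_i,\TT_i)$, where $X_i$ and $Y_i$ are approximations
of $X$ and $Y$, and $\TT_i$ is a countable lattice of tests between them whose
image in $\Sigma X\times\Sigma Y$ lies in $\TT$. Put $i\le j$ if the approximations
increase and the preimages of the tests of $\TT_i$ lie in $\TT_j$. This poset is
$\sigma$-directed: bound the approximations, and take the lattice generated by the
preimages of the tests. Every pair of approximations occurs in some triple, and
every test of $\TT$ comes from some triple.

Let $R_i$ and $c_i:C_i\to K_i$ be the data associated with $i$. They form inverse
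systems. A morphism to $X\times Y=\lim(X_i\times Y_i)$ satisfies all the tests of
$\TT$ if and only if each of its components satisfies those of $\TT_i$. So
$R=\lim R_i$. By Proposition~\ref{prop:limits},
\[
 GX\times GY=\lim(GX_i\times GY_i)
 \qquad\text{and}\qquad
 GR\times GY=\lim(GR_i\times GY_i).
\]
The inequalities defining $K$ are exactly the preimages of those defining the
$K_i$. The same holds for $C$, since every $b\in\Sigma Y$ comes from some
$\Sigma Y_i$. Therefore $c=\lim c_i$, which is a cover by the second step and
Lemma~\ref{lem:limit-covers}.
\end{proof}

We can now answer the question of~\cite{Dub25}.

\begin{thm}\label{thm:covers-pullbacks}
The functor $G$ on the regular category $\BL$ covers pullbacks.
\end{thm}

\begin{proof}
Given $f:X\to Z$ and $g:Y\to Z$, let $\TT=\{(f^*c,g^*c)\mid c\in\Sigma Z\}$. This
lattice is closed under complements, so $\pair{x}{y}$ factors through $R_\TT$ if
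and only if $x^*f^*=y^*g^*$. Thus $R_\TT=X\times_ZY$. The two projections $\mu,\nu$
of $T=GX\times_{GZ}GY$ satisfy $\mu(a)=\nu(b)$ for all $(a,b)\in\TT$. By
Theorem~\ref{thm:strassen}, some cover of $T$ factors through the canonical
morphism $GR_\TT\to T$, which is then a cover.
\end{proof}

\begin{rem}
By Theorems~\ref{thm:preserves-covers} and~\ref{thm:covers-pullbacks} and the
criterion of~\cite{CKW91}, sending $R$ to the image of $GR\to GX\times GY$ defines
a functor on the category of relations of $\BL$. Both theorems also hold for the
subfunctor of probability kernels, defined by $k(1)=1$, because the morphisms
$Gf$ preserve total mass.
\end{rem}

\subsection{Couplings over a Measure Space}

The cover in Theorem~\ref{thm:strassen} cannot be avoided in general, as we will
see in Theorem~\ref{thm:nogo}. It can when the parameter is taken modulo null
sets.

The \emph{support} of a measure $m$ on $X$ is the subobject $|m|\mono X$ obtained
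by dividing $\Sigma X$ by the null elements, as in~\cite{Sim12}. By the
Loomis--Sikorski representation, $\Sigma|m|$ is the measure algebra of a finite
measure space. By freeness, the morphisms $|m|\to[0,1]$ are the measurable
functions on this space, modulo equality almost everywhere. So integration and the
Radon--Nikodym theorem are available on $|m|$.

\begin{prop}\label{prop:support}
Let $T=|m|$ be the support of a measure. If $\mu$ and $\nu$ satisfy condition (1)
of Theorem~\ref{thm:strassen} and $\mu(1)=\nu(1)$, then they have a coupling
$T\to GR_\TT$.
\end{prop}

\begin{proof}
Let $R=R_\TT$, and take $e$ and $\rho$ from Theorem~\ref{thm:strassen}. The idea is
to average $\rho$ over the fibres of $e$, and then to restore countable
additivity.

As $e^*$ is injective, the Hahn--Banach theorem extends $m$ to a finitely additive
measure $m'$ on $\Sigma W$. For $u:W\to[0,1]$ and $w\in\Sigma W$, put
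\[
 \int_wu\,dm'=\lim_n\sum_{j=0}^n\frac jn\,
 m'\Big(w\wedge\Big[\frac jn\le u<\frac{j+1}n\Big]\Big).
\]
This is finitely additive in $u$ and in $w$, and
$\int_{e^*t}(v\cdot e)\,dm'=\int_tv\,dm$. So the formula
\[
 \lambda(t\otimes d)=\int_{e^*t}\rho(d)\,dm'
\]
defines a finitely additive measure on the coproduct $\Sigma T\otimes\Sigma R$ of
the underlying Boolean algebras. It satisfies
\begin{equation}\label{eq:marginals}
 \lambda(t\otimes r_1^*a)=\int_t\mu(a)\,dm
 \qquad\text{and}\qquad
 \lambda(t\otimes r_2^*b)=\int_t\nu(b)\,dm .
\end{equation}
Extend $\lambda$ to the Baire sets of the Stone space of this coproduct, and let $N$
be the support of the extension. We get a Boolean homomorphism
$\Sigma T\otimes\Sigma R\to\Sigma N$ preserving $\lambda$.

Since $\lambda$ is strictly positive on $\Sigma N$, a Boolean homomorphism $\theta$
from a Boolean $\sigma$-algebra to $\Sigma N$ preserves countable joins as soon as
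$\lambda\circ\theta$ is countably additive. By~\eqref{eq:marginals}, this applies to
\[
 t\mapsto t\otimes1,\qquad a\mapsto1\otimes r_1^*a,\qquad b\mapsto1\otimes r_2^*b .
\]
These define morphisms $p:N\to T$, $x:N\to X$ and $y:N\to Y$. For $(a,b)\in\TT$ we
have $r_1^*a\le r_2^*b$, hence $x^*a\le y^*b$. So $\pair xy=r\cdot h$ for some
$h:N\to R$.

For $d\in\Sigma R$, the measure $t\mapsto\lambda(p^*t\wedge h^*d)$ is bounded by $m$.
Let $\rho'(d):T\to[0,1]$ be its density. Then $\rho'$ is a kernel by monotone
convergence, and it couples $\mu$ and $\nu$ by~\eqref{eq:marginals}.
\end{proof}

\section{Bisimulations and Simulations of Markov Processes}\label{sec:processes}

\subsection{Processes as Coalgebras}

Fix a set $L$ of labels, of any cardinality, and let $MX=(GX)^L$. A \emph{process}
is a coalgebra $\alpha:X\to MX$, that is, a family of kernels $\alpha_l:X\to GX$.
When $X$ is a measurable space, this is exactly a labelled Markov process, and the
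usual morphisms of such processes are coalgebra homomorphisms. Products preserve
limits and covers. So $M$ covers pullbacks, and preserves covers and limits of
chains. Theorem~\ref{thm:dubut} gives:

\begin{cor}
Regular AM-bisimulations between processes are closed under composition.
\end{cor}

Simulations are obtained by relaxing one equation, following~\cite{Dub25}.

\begin{defi}
A relation $R\mono X\times Y$ is a \emph{regular AM-simulation} from $\alpha$ to
$\beta$ if there are a cover $e:W\epi R$ and kernels $\rho_l:W\to GR$ such that
$Gr_1\cdot\rho_l=\alpha_l\cdot r_1\cdot e$ and
$Gr_2\cdot\rho_l\le\beta_l\cdot r_2\cdot e$ for all $l\in L$.
\end{defi}

As in the easy half of Theorem~\ref{thm:strassen}, such a relation satisfies
\begin{equation}\label{eq:transfer}
 r_1^*a\le r_2^*b\quad\Longrightarrow\quad
 \alpha_l(a)\cdot r_1\le\beta_l(b)\cdot r_2 .
\end{equation}

\subsection{The Logical Characterisations}

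We use the logics of~\cite{DEP02,DGJP03}, where $l\in L$ and $q\in[0,1]$ is
rational:
\[
 \mathcal L_\wedge:\ \ \top\mid\phi\wedge\phi\mid\langle l\rangle_q\phi,
 \qquad\qquad
 \mathcal L_\vee:\ \ \top\mid\bot\mid\phi\wedge\phi\mid\phi\vee\phi\mid
 \langle l\rangle_q\phi .
\]
A formula denotes an element $\sem\phi_\alpha\in\Sigma X$, with
$\sem{\langle l\rangle_q\phi}_\alpha=[\alpha_l(\sem\phi_\alpha)>q]$. Given processes
$\alpha$ on $X$ and $\beta$ on $Y$, \emph{logical equivalence} and the \emph{logical
preorder} are the subobjects
\begin{align*}
 E&=\bigcap\{\pi_1^*\sem\phi_\alpha\leftrightarrow\pi_2^*\sem\phi_\beta
   \mid\phi\in\mathcal L_\wedge\},\\
 E^{\le}&=\bigcap\{\pi_1^*\sem\phi_\alpha\rightarrow\pi_2^*\sem\phi_\beta
   \mid\phi\in\mathcal L_\vee\}
\end{align*}
of $X\times Y$. A pair of elements of measurable spaces lies in $E$ exactly when
the two elements satisfy the same formulas in the usual sense.

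\begin{thm}\label{thm:logic}
For all processes $\alpha$ and $\beta$:
\begin{enumerate}
\item $E^{\le}$ is the largest regular AM-simulation from $\alpha$ to $\beta$;
\item $E$ is the largest regular AM-bisimulation from $\alpha$ to $\beta$, and the
largest behavioural equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Soundness.} Let $R$ be a regular AM-simulation. We have
$r_1^*\sem\phi_\alpha\le r_2^*\sem\phi_\beta$ for all $\phi\in\mathcal L_\vee$ by
induction on $\phi$, the modal case being~\eqref{eq:transfer}. So $R$ is contained in
$E^{\le}$. If $R$ is a regular AM-bisimulation, the same applies to its converse, so
$R$ is contained in $E$.

\smallskip\noindent\textbf{$E^{\le}$ is a simulation.} The pairs
$(\sem\phi_\alpha,\sem\phi_\beta)$ with $\phi\in\mathcal L_\vee$ form a lattice of
tests $\TT$, and $E^{\le}=R_\TT$. Fix $l$, and consider the kernels
$\mu=\alpha_l\cdot r_1$ and $\nu=\beta_l\cdot r_2$ on $T=E^{\le}$. The formula
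$\langle l\rangle_q\phi$ gives
\[
 [\mu(\sem\phi_\alpha)>q]\le[\nu(\sem\phi_\beta)>q]
\]
for every rational $q$. Hence $\mu(\sem\phi_\alpha)\le\nu(\sem\phi_\beta)$.
Theorem~\ref{thm:strassen} provides a cover of $E^{\le}$ and a kernel $\rho_l$ on it,
as required for the label $l$. A common refinement of these covers works for all
labels at once.

\smallskip\noindent\textbf{$E$ is a bisimulation.} Let $\TT$ be the Boolean subalgebra
of $\Sigma X\times\Sigma Y$ generated by the pairs
$(\sem\phi_\alpha,\sem\phi_\beta)$ with $\phi\in\mathcal L_\wedge$. For any relation,
the pairs $(a,b)$ with $r_1^*a=r_2^*b$ form a Boolean subalgebra. It follows that
$E=R_\TT$. Define $\mu$ and $\nu$ on $T=E$ as above. The same argument gives
$\mu(a)=\nu(b)$ for the generating pairs. These include $(1,1)$ and are closed under
finite meets, so the equality extends to all of $\TT$ by inclusion--exclusion.
Theorem~\ref{thm:strassen} now provides couplings, and we again take a common
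refinement of the covers.

\smallskip
Finally, $\BL$ has pushouts and $M$ covers pullbacks. By Theorem~\ref{thm:dubut}, $E$
contains every behavioural equivalence and is contained in one.
\end{proof}

\subsection{From Relations to Spans}

The witness $\rho:W\to MR$ of a regular AM-bisimulation is not a coalgebra. In our
setting it can be unfolded into one.

\begin{thm}\label{thm:spans}
A relation $R\mono X\times Y$ is a regular AM-bisimulation from $\alpha$ to $\beta$
if and only if there are a process $\gamma:Z\to MZ$ and a cover $p:Z\epi R$ such that
$r_1\cdot p$ and $r_2\cdot p$ are homomorphisms.
\end{thm}

\begin{proof}
Given $\gamma$ and $p$, take $e=p$ and $\rho=Mp\cdot\gamma$.

Conversely, put $W_0=R$, and let $e_0:W_1\epi W_0$ and $w_0:W_1\to MW_0$ witness that
$R$ is a regular AM-bisimulation. Suppose that we have a cover
$e_n:W_{n+1}\epi W_n$ and a morphism $w_n:W_{n+1}\to MW_n$. Then $Me_n$ is a cover.
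Pulling it back along $w_n$ gives a cover $e_{n+1}:W_{n+2}\epi W_{n+1}$ and a morphism
$w_{n+1}:W_{n+2}\to MW_{n+1}$ with
\[
 Me_n\cdot w_{n+1}=w_n\cdot e_{n+1}.
\]
Let $Z=\lim W_n$. Its projections $p_n$ are covers by Theorem~\ref{thm:chen}. By the
last equation, the morphisms $w_n\cdot p_{n+1}:Z\to MW_n$ form a cone. Since $M$
preserves limits of chains, there is $\gamma:Z\to MZ$ with
$Mp_n\cdot\gamma=w_n\cdot p_{n+1}$. Then $p=p_0$ is as required:
\begin{align*}
 M(r_1\cdot p_0)\cdot\gamma
 &=Mr_1\cdot w_0\cdot p_1&&\text{(definition of $\gamma$)}\\
 &=\alpha\cdot r_1\cdot e_0\cdot p_1&&\text{(choice of $w_0$)}\\
 &=\alpha\cdot r_1\cdot p_0&&\text{(definition of $Z$)},
\end{align*}
and likewise for $r_2$.
\end{proof}

\begin{cor}\label{cor:semi}
Every cospan of homomorphisms of processes can be completed to a commutative square
of homomorphisms whose apex covers the pullback in $\BL$. If the two given
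homomorphisms are covers, so are the two new ones.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:spans} to the pullback, which is a regular AM-bisimulation by
Theorem~\ref{thm:dubut}. Covers are stable under pullback and composition.
\end{proof}

\subsection{Bisimilarity of States}

Points need not lift along covers, so spans through a given pair of states require a
separate construction.

\begin{thm}\label{thm:states}
Let $\alpha$ and $\beta$ be processes on $X$ and $Y$, and let $x$ and $y$ be points of
$X$ and $Y$. The following are equivalent:
\begin{enumerate}
\item $x$ and $y$ satisfy the same formulas of $\mathcal L_\wedge$;
\item $\pair xy$ lies in a regular AM-bisimulation;
\item $f\cdot x=g\cdot y$ for some cospan of homomorphisms $f,g$;
\item $x=f\cdot z$ and $y=g\cdot z$ for some span of homomorphisms $f,g$ and some
point $z$ of its apex.
\end{enumerate}
If $L$ is countable, they are also equivalent to:
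\begin{enumerate}
\item[5.] $\pair xy$ lies in an AM-bisimulation, which can be taken to be the support
of a single measure.
\end{enumerate}
\end{thm}

\begin{proof}
The first three are equivalent by Theorem~\ref{thm:logic}. Homomorphisms preserve the
meaning of formulas, so (4) implies (1). Clearly (5) implies (2).

$1\Rightarrow4$) Let $m$ be a measure on $E$ and let $l\in L$. In the proof of
Theorem~\ref{thm:logic}, we checked that $\alpha_l\cdot r_1$ and $\beta_l\cdot r_2$
agree on a lattice of tests defining $E$. By Proposition~\ref{prop:support}, their
restrictions to $|m|$ have a coupling $\rho_{m,l}:|m|\to GE$. Define a measure on $E$ by
\[
 m^l(d)=\int\rho_{m,l}(d)\,dm .
\]
If $m^l(d)=0$, then $\rho_{m,l}(d)=0$. So $\rho_{m,l}$ factors through $G|m^l|$ by
Lemma~\ref{lem:kernels}. Let $Z$ be the coproduct of the $|m|$ over all measures $m$ on
$E$, and let $j:Z\to E$ be induced by the inclusions. The morphisms
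$|m|\to G|m^l|\to GZ$ define kernels $\gamma_l:Z\to GZ$. By construction,
$Gj\cdot\gamma_l$ restricts to $\rho_{m,l}$ on $|m|$. So $r_1\cdot j$ and $r_2\cdot j$
are homomorphisms. Finally, the Dirac measure $\delta$ at the point $\pair xy$ of $E$
has this point as its support, which gives $z$.

$1\Rightarrow5$) For words $u$ over $L$, define $m_\varepsilon=\delta$ and
$m_{ul}=(m_u)^l$. There are countably many words, so we can form $m=\sum_uc_um_u$ with
all $c_u>0$ and $\sum_uc_u=1$. The support $|m_u|$ is the element $[dm_u/dm>0]$ of
$\Sigma|m|$, and these elements have join $1$. Choose disjoint $t_u\le|m_u|$ with join
$1$. Then $|m|$ is the coproduct of the $t_u$, and we define $\rho_l:|m|\to GE$ to be
$\rho_{m_u,l}$ on $t_u$. If $m(d)=0$, then $m_{ul}(d)=0$ for all $u$, so $\rho_l(d)=0$.
Thus each $\rho_l$ factors through $G|m|$, and $|m|$ is an AM-bisimulation containing
$\pair xy$.
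\end{proof}

For processes on measurable spaces, condition (1) is the event bisimilarity
of~\cite{DDLP06}. That relation is therefore always witnessed by couplings.

\section{The Giry Functor in a Topos}\label{sec:topos}

To combine probability with non-determinism, we would like to have power-objects. The
two preservation theorems above are what is needed to carry $G$ to a topos.

Fix an infinite cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$; there are arbitrarily
large ones. Let $\CC$ be a small skeleton of the Borel locales with
$|\Sigma X|\le\kappa$. An algebra with at most $\kappa$ generators has at most $\kappa$
elements, so $\CC$ is closed under finite limits and under $G$. It is also closed under
countable coproducts. These are disjoint and stable under pullback, since they are
given by countable partitions. Call a countable family $(T_n\to T)$ \emph{covering} if
$\coprod T_n\to T$ is a cover. This is a subcanonical pretopology. Let $\EE$ be its
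topos of sheaves, and regard $\CC$ as a full subcategory of $\EE$.

\begin{thm}\label{thm:topos}
There is an endofunctor $\GG$ of $\EE$ that extends $G$, preserves epis and covers
pullbacks.
\end{thm}

\begin{proof}
\textbf{Construction.} For a sheaf $A$ and $T\in\CC$, consider the triples $(X,a,k)$
with $X\in\CC$, $a:X\to A$ and $k:T\to GX$. Put $(X,a,k)\approx(Y,b,k')$ if there are a
span $X\xleftarrow{u}U\xrightarrow{v}Y$ in $\CC$, a cover $e:T'\epi T$ in $\CC$ and a
kernel $\rho:T'\to GU$ such that
\[
 a\cdot u=b\cdot v,\qquad Gu\cdot\rho=k\cdot e,\qquad Gv\cdot\rho=k'\cdot e .
\]
This relation is reflexive, symmetric and stable under restriction in $T$. For
transitivity, take two consecutive witnesses $\rho$ and $\rho'$, to $GU$ and $GU'$, on a
common cover. They have the same image in $GY$. By
Theorem~\ref{thm:covers-pullbacks}, on a further cover they come from a kernel to
$U\times_YU'$, which is the required witness. Note also that
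\begin{equation}\label{eq:push}
 (U,a\cdot u,\rho)\approx(X,a,Gu\cdot\rho).
\end{equation}
The classes form a presheaf $G_0A$, functorially in $A$. It is separated. Indeed, if two
triples are equivalent on each member of a covering family, then the coproducts of the
spans and of the covers witness their equivalence on $T$; the equation
$a\cdot u=b\cdot v$ holds on the coproduct because $A$ is a sheaf. Let $\GG A$ be the
associated sheaf. Then $G_0A$ embeds in $\GG A$, and every section of $\GG A$ lies
locally in $G_0A$.

\smallskip\noindent\textbf{$\GG$ extends $G$.} For $A\in\CC$, the map
$(X,a,k)\mapsto Ga\cdot k$ respects $\approx$, since covers are epis.
By~\eqref{eq:push}, it is inverse to $k\mapsto(A,\id,k)$. So $G_0A\cong GA$, naturally
in $A$.

\smallskip\noindent\textbf{$\GG$ preserves epis.} Let $f:A\to B$ be an epi and let
$(Y,b,k)$ be a triple for $B$. Taking the coproduct of a covering family on which $b$
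lifts, we get a cover $u:X\epi Y$ and $a:X\to A$ with $f\cdot a=b\cdot u$. By
Theorem~\ref{thm:preserves-covers}, there are a cover $e$ and a kernel $\rho$ with
$Gu\cdot\rho=k\cdot e$. By~\eqref{eq:push}, $(X,a,\rho)$ is sent to the class of
$(Y,b,k\cdot e)$. So $\GG f$ is locally surjective.

\smallskip\noindent\textbf{$\GG$ covers pullbacks.} Let $f:A\to C$ and $g:B\to C$. A
section of $\GG A\times_{\GG C}\GG B$ is locally a pair of triples $(X,a,k)$ and
$(Y,b,k')$ with $(X,f\cdot a,k)\approx(Y,g\cdot b,k')$. Take a witness $(U,u,v,e,\rho)$.
Then $(U,\pair{a\cdot u}{b\cdot v},\rho)$ is a triple for $A\times_CB$.
By~\eqref{eq:push}, it is sent to the restriction of the given pair along $e$. So the
canonical morphism is locally surjective.
\end{proof}

\begin{cor}
Let $\Lambda$ be any object of $\EE$, and let $\mathcal P$ be the power-object functor.
For coalgebras of $X\mapsto\mathcal P(\Lambda\times\GG X)$, regular AM-bisimulations are
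closed under composition. Between any two coalgebras there is a largest one, and it is
the largest behavioural equivalence.
\end{cor}

\begin{proof}
The functors $\Lambda\times(-)$ and $\mathcal P$ preserve epis and weak
pullbacks~\cite[Section~3]{Dub25}. Functors that preserve epis and cover pullbacks are
closed under composition. So Theorem~\ref{thm:dubut} applies. By its first part, regular
AM-bisimulations are the post-fixed points of a monotone map on the complete lattice of
relations, so there is a largest one. By its other parts, this is the largest behavioural
equivalence.
\end{proof}

\begin{exa}
Take measurable spaces $S$ of states, $\Lambda$ of labels and $D$ of transitions, with
measurable maps $D\to S$ and $D\to\Lambda$ giving the source and the label, and a Markov
kernel $D\to GS$ giving the target. For $\kappa$ large enough, the image of $D$ in
$S\times\Lambda\times GS$ is classified by a coalgebra
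$S\to\mathcal P(\Lambda\times\GG S)$. No bound on the branching is needed.
\end{exa}

\section{Examples and Counterexamples}\label{sec:examples}

In this section, we compare our relations with sets of pairs, and show where the results
stop. We write $I=[0,1]$, and $\lambda$ for Lebesgue measure.

\subsection{Analytic Spaces}

Theorem~\ref{thm:logic} contains the classical characterisations
of~\cite{DEP02,DGJP03,CFKP19}. Let $L$ be countable, and let $X$ and $Y$ be measurable
spaces admitting measurable surjections from standard Borel spaces $B$ and $B'$, as
analytic spaces do. Then $E^{\le}$ is a countable intersection, so it is an element $s$ of
$\Sigma(X\times Y)$. Write $x\preceq y$ if the pair of elements $(x,y)$ lies in it.

Suppose that $a$ and $b$ are measurable, and that $x\in a$ and $x\preceq y$ imply
$y\in b$. Then $s\wedge\pi_1^*a\wedge\neg\pi_2^*b$ has an empty preimage under the cover
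$B\times B'\epi X\times Y$, so it is $0$. By~\eqref{eq:transfer},
$\alpha_l(x)(a)\le\beta_l(y)(b)$ whenever $x\preceq y$. So $\preceq$ is a simulation in the
usual sense. The same argument applies to $E$.

\subsection{A Coupling Carried by No Point}

Let $V\subseteq I$ be such that both $V$ and $V'=I\setminus V$ have outer measure $1$. As
in~\cite{ST11}, we build processes from this set. The labels are $*$ and the rationals of
$I$. On $\{s\}+V$, the state $s$ has one transition, labelled $*$, to the measure
$B\cap V\mapsto\lambda(B)$. A state $v\in V$ has a loop labelled $q$ for each $q>v$. Define
processes on $\{s\}+V'$ and $\{s\}+I$ in the same way.

The inclusions into $\{s\}+I$ are homomorphisms, so the two copies of $s$ are logically
equivalent. No other pair of states is. Hence no set of equivalent pairs carries a
coupling of the two $*$-transitions. However, sending $B\cap V$ and $B\cap V'$ to the class
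of $B$ defines morphisms $|\lambda|\to V$ and $|\lambda|\to V'$ that agree in $I$. So $E$
contains $|\lambda|$, which has no points, and $\lambda$ is the missing coupling.

\subsection{Weak Pullbacks Cannot Be Preserved}

One might hope that a better category would make the covers unnecessary. It would not.
Let $\mathbf{Meas}_{\mathfrak c}$ be the category of measurable spaces with at most
$2^{\aleph_0}$ measurable sets.

\begin{thm}\label{thm:nogo}
Let $F$ be an endofunctor of a finitely complete category $\mathcal D$, and let
$J:\mathbf{Meas}_{\mathfrak c}\to\mathcal D$ preserve binary products of standard Borel
spaces. Assume that the morphisms $JS\to FJS'$ correspond bijectively to the Markov kernels
from $S$ to $S'$, naturally in $S'$. Then $F$ does not preserve weak pullbacks. This holds
both for probability and for subprobability kernels.
\end{thm}

\begin{proof}
Let $V\subseteq I$ be non-Borel. Let $X$ be $I\times2$ with its Borel sets, and let $Z$ be
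the same set with its countable and cocountable subsets. The bijections
\[
 f(t,i)=(t,i)\qquad\text{and}\qquad g(t,i)=(t,\ i+1_V(t)\bmod2)
\]
are measurable from $X$ to $Z$. Let $\mu$ be the kernel from $I$ to $X$ such that $\mu(t)$
is uniform on $\{t\}\times2$. It has the same image under $f$ and $g$.

Let $h:P\to J(X\times X)$ be the pullback of $Jf$ and $Jg$. If $F$ preserved weak
pullbacks, there would be $\rho:JI\to FP$ such that $Fh\cdot\rho$ corresponds to a kernel
$k$ from $I$ to $X\times X$ with both marginals equal to $\mu$. For $z\in Z$, let
$\chi_z:Z\to2$ be the indicator of $\{z\}$. The images under $J$ of
\[
 (x,y)\mapsto(\chi_zf(x),\chi_zg(y))
 \qquad\text{and}\qquad
 (x,y)\mapsto(\chi_zf(x),\chi_zf(x))
\]
are equalised by $h$. By naturality, $\chi_zf(x)=\chi_zg(y)$ for $k(t)$-almost all $(x,y)$.
Now $k(t)$ is carried by the four points of $(\{t\}\times2)^2$, hence by those among them
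with $f(x)=g(y)$. Therefore
\begin{equation}\label{eq:nonmeasurable}
 k(t)\big(\{((u,i),(v,j))\mid i\ne j\}\big)=1_V(t),
\end{equation}
which contradicts the measurability of $k$.
\end{proof}

\begin{exa}
The same data show that condition (5) of Theorem~\ref{thm:states} needs countably many
labels, even on standard Borel spaces. Take the states $S=\{s\}+I+X$ and the labels
$I+\{*\}+Z$. In $\alpha$, the label $t\in I$ leads from $s$ to the state $t$, the label $*$
leads from $t$ to $\mu(t)$, and each $x\in X$ has a loop labelled $f(x)$. Define $\beta$
likewise with $g$. Then $f$ and $g$ induce homomorphisms to a common process on
$\{s\}+I+Z$, so $(s,s)$ lies in $E$.

Suppose that it lies in an AM-bisimulation $R$ with witness $\rho$. As a subobject of
$S\times S$, the relation $R$ is an intersection of Borel sets. Let $R_0$ be their
intersection as sets. Every atom of a measure coming from $R$ lies in $R_0$. Applied to
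$\rho_t(s,s)$, this gives $(t,t)\in R_0$ for all $t$. So the diagonal $I\to S\times S$ factors
through $R$. Composing with $\rho_*$, we get a kernel $k$ from $I$ with both marginals $\mu$.
Its atoms $(x,y)$ are logically equivalent, so they satisfy $f(x)=g(y)$. This
gives~\eqref{eq:nonmeasurable} again, a contradiction.
\end{exa}

\subsection{Quasi-Borel Spaces}

We finish with the other candidate of~\cite{Dub25}. A quasi-Borel space~\cite{HKSY17} is a
set with a family of \emph{random elements} from $\mathbb R$, containing the constants and
closed under Borel reparametrisation and countable Borel gluing. A subset is measurable if
its preimages under all random elements are Borel. The probability monad $P$ consists of the
measures on these subsets that are images of a Borel probability measure under a random
element.

\begin{prop}\label{prop:qbs}
The functor $P$ does not cover pullbacks.
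\end{prop}

\begin{proof}
There is a bijection $h:I\to I$ such that, if $U$ and $h(U)$ are both Borel, then $U$ is
countable or cocountable. To build it, enumerate in type $2^{\aleph_0}$ the pairs $(U,U')$ of
Borel sets with $U$ and $I\setminus U'$ uncountable, hence of size $2^{\aleph_0}$. At each
stage, map an unused element of $U$ to an unused element of $I\setminus U'$, and make sure
that the next real in a fixed enumeration lies in the domain and in the range.

Let $Z$ be the set $I$ with the least quasi-Borel structure making $f=\id$ and $g=h^{-1}$
morphisms $I\to Z$. Its measurable sets are countable or cocountable, so
$Pf(\lambda)=Pg(\lambda)$. The pullback of $f$ and $g$ is the graph of $h$, as a subspace of
$I^2$. Regular epis of quasi-Borel spaces are surjective. So if $P$ covered this pullback,
some Borel map $\mathbb R\to I^2$ would have an uncountable image inside the graph. This
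image is analytic, so it would contain two disjoint Cantor sets $K$ and $K'$. Then $\pi_1(K)$
and $h(\pi_1(K))=\pi_2(K)$ are Borel, while $\pi_1(K)$ is uncountable and disjoint from the
uncountable set $\pi_1(K')$. This contradicts the choice of $h$.
\end{proof}

\section{Conclusion}

Borel locales provide the regular category of probabilistic spaces asked for
in~\cite{Dub25}. In it, the relational theory of Markov processes holds with no hypothesis
on states or labels. The price is that relations are not determined by their points, and
that couplings exist in general only up to a cover. Section~\ref{sec:examples} shows why
both are needed.

Two directions remain open. The first is quantitative: the method of
Theorem~\ref{thm:strassen} should be tried on Kantorovich duality, in order to describe
behavioural distances by couplings on arbitrary spaces. The second concerns the topos $\EE$.
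We have used $\GG$ only as a functor, and we have given no logic for its non-deterministic
coalgebras. A monad structure on $\GG$, with a weak distributive law combining it with the
power-object monad, would make $\EE$ a candidate model for higher-order programs with both
kinds of choice.

\end{document}
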